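# Semiprime Smash Products and Algebraic Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group $G$ act on an algebra $R$ over $\mathbb C$. If $R$ has no non-zero nilpotent ideal that is stable under $G$, then the crossed product $R\times_\alpha G$ has no non-zero nilpotent ideal at all. This form of Maschke's theorem can be stated for the smash product $R\#A$ by any algebraic quantum group $A$. When it holds for all $R$, we say that $A$ has the Maschke property.

In this paper we study which algebraic quantum groups have this property. We show that it fails whenever $A$ has no identity, so that only compact type can occur. It holds for every compact quantum group that is generated by subgroups of Kac type and by $q$-deformations of compact Lie groups. In particular, if the integrals are positive and the antipode is involutive, it holds if and only if $A$ has an identity.

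The main result is that compactness and positivity are not enough. We construct a compact quantum group, generated by a unitary $3\times3$ matrix, for which Maschke's theorem is false.

## 1. Introduction

Let $\alpha$ be an action of a group $G$ on an algebra $R$ over $\mathbb C$. The crossed product $R\times_\alpha G$ is spanned by elements $x\lambda_p$ with $x\in R$ and $p\in G$, multiplied by the rule
$$(x\lambda_p)(y\lambda_q)=x\,\alpha_p(y)\,\lambda_{pq}.$$
One of the first things to ask about this algebra is whether it is *semiprime*, that is, without non-zero nilpotent ideals. A nilpotent $G$-stable ideal of $R$ generates a nilpotent ideal of the crossed product, and this turns out to be the only obstruction. For finite groups this is the theorem of Fisher and Montgomery [F-M]. For infinite groups it follows from the work of Passman [P].

For a Hopf algebra $A$, the crossed product is replaced by the smash product $R\#A$. The case of the functions on a finite group was settled in [C-M]. Cohen and Fischman [C-F] then asked whether $R\#A$ is semiprime whenever $R$ is semiprime and $A$ is finite-dimensional and semisimple. Positive answers were obtained under finiteness conditions on $R$, notably a polynomial identity [L-M] or a chain condition [S-VO].

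Infinite groups and finite-dimensional Hopf algebras are both examples of *algebraic quantum groups* [VD], and so are the compact and the discrete quantum groups. Drabant, Van Daele and Zhang [D-VD-Z] constructed smash products in this generality and proved a duality theorem for them. Their theorem describes the bismash product, but says nothing directly about the ideals of $R\#A$ itself. These ideals are the subject of this paper.

We say that $A$ has the *Maschke property* if $R\#A$ is semiprime whenever $R$ has no non-zero nilpotent $A$-stable ideal. We prove the following.

**Theorem.** *Let $A$ be an algebraic quantum group.*

i) *If $A$ has no identity, it does not have the Maschke property.*

ii) *If $A$ is the Hopf $*$-algebra of a compact quantum group that is generated by subgroups of Kac type and by $q$-deformations of compact Lie groups, it has the Maschke property.*

iii) *There is a compact quantum group whose Hopf $*$-algebra does not have the Maschke property.*

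*In i) and iii), the algebra $R$ can be chosen such that the product of any two non-zero stable ideals is non-zero.*

Part iii) may be the most surprising. The Hopf algebra in question is cosemisimple, has a faithful positive integral and is a $*$-subalgebra of a C$^*$-algebra. So it has all the properties from which one would expect to derive a Maschke theorem. Parts i) and iii) show that neither of the two assumptions in the Kac case, an identity and an involutive antipode, can be dropped. For finite-dimensional Kac algebras, part ii) includes a positive answer to the question of Cohen and Fischman.

In section 2, we collect what we need about algebraic quantum groups and their actions. In section 3, we use duality to turn the Maschke property into a statement about actions of the dual, in which no smash product occurs.

In section 4, we prove i). The idea is that in a non-compact quantum group, an element of compact support can always be translated away from itself. No positivity is needed here.

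In section 5, we treat the Kac case by counting with a trace. In section 6, we add skew derivations and obtain ii). The main section is section 7, where we construct the example for iii).

The classification is not complete. We have no intrinsic description of the compact quantum groups, not of Kac type, that have the Maschke property. We also do not know whether $R\#A$ is semiprime for every compact quantum group when $R$ itself is semiprime.

Let us now fix some notations. All algebras are associative algebras over $\mathbb C$. They need not have an identity, but their product is non-degenerate. We write $\Delta$, $\epsilon$ and $S$ for the coproduct, the counit and the antipode, $\iota$ for the identity map and $A'$ for the space of linear functionals on $A$. The Sweedler notation is used as in [D-VD-Z]. For algebraic quantum groups we refer to [VD], and for compact quantum groups to [W], [D-K] and [K-S].

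## 2. Algebraic Quantum Groups and Their Actions

An algebraic quantum group is a regular multiplier Hopf algebra $A$ with a left integral $\varphi$. Such an integral is faithful, and $A$ has local units. The dual
$$B=\hat A=\{\varphi(\,\cdot\,a)\mid a\in A\}=\{\varphi(a\,\cdot\,)\mid a\in A\}$$
is again an algebraic quantum group, and its dual is $A$. Throughout the paper, $B$ denotes this dual.

The formulas
$$b\triangleright a=\sum\langle a_{(2)},b\rangle a_{(1)},\qquad a\triangleleft b=\sum\langle a_{(1)},b\rangle a_{(2)}$$
define commuting unital actions of $B$ on $A$. They make $A$ a left and a right $B$-module algebra, and we have
$$\epsilon(b\triangleright a)=\epsilon(a\triangleleft b)=\langle a,b\rangle .$$

An $A$-module algebra is an algebra $R$ that is a left $A$-module with $AR=R$ and $a(xy)=\sum(a_{(1)}x)(a_{(2)}y)$. By [D-VD-Z, 4.2], we then also have
$$(ax)y=\sum a_{(1)}\big(x(S(a_{(2)})y)\big),\qquad x(ay)=\sum a_{(2)}\big((S^{-1}(a_{(1)})x)y\big).$$
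It follows that $AI$ is an ideal whenever $I$ is an ideal of $R$.

The smash product $R\#A$ is the space $R\otimes A$ with the product $(x\#a)(y\#a')=\sum x(a_{(1)}y)\#a_{(2)}a'$. We will use the following results from sections 5, 6 and 7 of [D-VD-Z].

**2.1 Proposition.** *Let $R$ be an $A$-module algebra.*

i) *The product of $R\#A$ is non-degenerate. There are homomorphisms $\pi$ from $R$ and from $A$ to $M(R\#A)$ with $\pi(x)\pi(a)=x\#a$.*

ii) *The map $W:R\otimes A\to R\#A$, given by $W(x\otimes a)=\pi(a)\pi(x)=\sum a_{(1)}x\#a_{(2)}$, is bijective. Its inverse sends $x\#a$ to $\sum S^{-1}(a_{(1)})x\otimes a_{(2)}$.*

iii) *The dual action $b(x\#a)=x\#(b\triangleright a)$ makes $R\#A$ a $B$-module algebra, and $bW(x\otimes a)=W(x\otimes(b\triangleright a))$.*

iv) *The operators $a'\mapsto a(b\triangleright a')$ on $A$ have the same linear span as the operators $a'\mapsto\langle a',b\rangle a$. This span is an algebra, denoted by $A\diamondsuit B$.*

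**2.2 Theorem** ([D-VD-Z, 7.6]). *The bismash product $(R\#A)\#B$ is isomorphic with $R\otimes(A\diamondsuit B)$.*

If $A$ is the algebra of finitely supported functions on a group, then $B\triangleright a$ and $a\triangleleft B$ are the spans of the right and the left translates of $a$. These spaces are infinite-dimensional when the group is infinite, but they become finite-dimensional after restriction to a finite set. The next two lemmas show that this is so in general.

**2.3 Lemma.** *For all $a,c\in A$, the spaces $c(B\triangleright a)$, $(B\triangleright a)c$ and $c(a\triangleleft B)$ are finite-dimensional.*

**Proof:** They consist of slices of the elements $(c\otimes1)\Delta(a)$, $\Delta(a)(c\otimes1)$ and $(1\otimes c)\Delta(a)$ of $A\otimes A$. ∎

**2.4 Lemma.** *If $A$ has no identity and $a\neq0$, then $a\triangleleft B$ is infinite-dimensional.*

**Proof:** Suppose that it is finite-dimensional. After replacing $a$ by a suitable element $a\triangleleft b$, we may assume that $\epsilon(a)=1$. Choose $e\in A$ with $en=n$ for all $n\in a\triangleleft B$. The functionals $\varphi(c'c\,\cdot\,)$ belong to $B$, and so
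$$(\varphi\otimes\iota)\big((c'c\otimes(1-e))\Delta(a)\big)=0$$
for all $c,c'\in A$. As $\varphi$ is faithful, we get $(c\otimes1)\Delta(a)=(c\otimes e)\Delta(a)$. Now apply $\iota\otimes S$ and multiply the two factors. This gives $c=cS(e)$ for all $c$. Because the product is non-degenerate, $S(e)$ is an identity. ∎

Finally, suppose that $A$ has an identity. Then a unital left $B$-module $V$ is the same as a right $A$-comodule $\delta:V\to V\otimes A$, through $bv=(\iota\otimes b)\delta(v)$. Module algebras for $B$ correspond to comodule algebras for $A$, and submodules correspond to subcomodules. Every element lies in a finite-dimensional subcomodule.

By the Hopf $*$-algebra of a *compact quantum group* we mean a Hopf $*$-algebra with a positive integral $\varphi$, normalized by $\varphi(1)=1$. Equivalently, it is a Hopf $*$-algebra generated by the entries of finite-dimensional unitary corepresentations [D-K]. Every finite-dimensional comodule then has an inner product for which it is unitary, and the orthogonal projection onto a subcomodule is a comodule map. The quantum group is of *Kac type* if $S^2=\iota$. In that case $\varphi$ is a trace.

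## 3. Stable Ideals and the Maschke Property

The main definition of the paper is the following.

**3.1 Definition.** An $A$-module algebra $R$ is called *$A$-semiprime* if it has no non-zero nilpotent $A$-stable ideal. It is called *$A$-prime* if it is non-zero and the product of any two non-zero $A$-stable ideals is non-zero. We say that $A$ has the *Maschke property* if $R\#A$ is semiprime for every $A$-semiprime $R$.

If $J$ is a stable ideal of $R$, then $W(J\otimes A)=J\#A$ by proposition 2.1 ii). So $J\#A$ is an ideal, and
$$(J\#A)(J'\#A)=JJ'\#A$$
for any two stable ideals $J$ and $J'$. In particular, $R\#A$ can only be semiprime if $R$ is $A$-semiprime.

Let us first look at the two kinds of examples that come from a group.

**3.2 Example.** If $A=\mathbb CG$, then $R\#A$ is the crossed product, and $A$ has the Maschke property by [P]. Now let $A$ be the algebra of finitely supported functions on $\mathbb Z$. Then an $A$-module algebra is a $\mathbb Z$-graded algebra. For $R=\mathbb C[t]$ with its usual grading, $R\#A$ is the algebra of finitely supported triangular $\mathbb Z\times\mathbb Z$ matrices. This algebra is not semiprime, although $R$ is a domain.

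We now show that there is no difficulty with the ideals that are stable under the dual action.

**3.3 Lemma.** *Every non-zero $B$-stable ideal of $R\#A$ contains $J\#A$ for some non-zero $A$-stable ideal $J$ of $R$. Hence $R\#A$ is $B$-semiprime if $R$ is $A$-semiprime, and it is $B$-prime if $R$ is $A$-prime.*

**Proof:** Let $I$ be such an ideal. Replacing it by $(R\#A)I(R\#A)$, which is non-zero and $B$-stable, we may assume that $I$ is an ideal of $M(R\#A)$.

By proposition 2.1 iii), the space $W^{-1}(I)$ is stable under the operators $x\otimes a'\mapsto x\otimes a(b\triangleright a')$. By iv), it is then stable under the operators $x\otimes a'\mapsto\langle a',b\rangle\,x\otimes a$. As $B$ separates the points of $A$, we get $W^{-1}(I)=J\otimes A$ for a non-zero subspace $J$ of $R$.

Take $x\in J$ and $a,a'\in A$ with $\epsilon(a)=1$. The element $\pi(a)\pi(x)\pi(a')$ lies in $I$, so that
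$$\sum S^{-1}(a'_{(1)})x\otimes aa'_{(2)}\in J\otimes A .$$
Applying $\iota\otimes\epsilon$, we find that $S^{-1}(a')x\in J$. So $J$ is stable and $I=\pi(A)\pi(J)=\pi(J)\pi(A)$. The first of these two forms shows that $J$ is a right ideal, and the second that it is a left ideal. The last statement follows from the product formula above. ∎

Together with the duality theorem, this gives the reformulation that we will use in the rest of the paper.

**3.4 Proposition.** *The algebraic quantum group $A$ has the Maschke property if and only if every $B$-semiprime $B$-module algebra is semiprime. Moreover, if $C$ is $B$-prime and not semiprime, then $R=C\#B$ is $A$-prime and $R\#A$ is not semiprime.*

**Proof:** If the condition holds and $R$ is $A$-semiprime, then $R\#A$ is $B$-semiprime by lemma 3.3, and hence semiprime.

Conversely, let $C$ be a $B$-semiprime algebra with a non-zero nilpotent ideal $I$. Apply lemma 3.3 and theorem 2.2 with $A$ and $B$ interchanged. We find that $R=C\#B$ is $A$-semiprime, and $A$-prime if $C$ is $B$-prime. On the other hand, $R\#A\cong C\otimes(B\diamondsuit A)$ has the non-zero nilpotent ideal $I\otimes(B\diamondsuit A)$. ∎

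So the question is whether the translates of an element of a nilpotent ideal must generate a nilpotent ideal.

## 4. Algebraic Quantum Groups without Identity

To motivate the construction, let $A$ be the algebra of finitely supported functions on an infinite group $G$. Then $B=\mathbb CG$ acts by translation on the commutative algebra with generators $x_p$, for $p\in G$, and relations $x_p^2=0$. Each generator spans a nilpotent ideal. But any non-zero element has a non-zero product with a sufficiently far translate of itself. So this algebra is $B$-semiprime and not semiprime.

In general we cannot make the translates commute, and we will work in a tensor algebra instead. Consider $V=B$ as a left $B$-module and let
$$T=\bigoplus_{m\geq0}V^{\otimes m},$$
with the diagonal action of $B$. This is a $B$-module algebra with identity. Fix a non-zero element $x\in V$.

Let $Z$ be the span of the elementary tensors in which at least two factors are equal to $x$. This is a graded ideal of $T$, and so $BZ$ is a graded stable ideal that contains $Z$. To show that $T/BZ$ is large enough, we map pieces of it into $A$.

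**4.1 Definition.** Let $m\geq1$. A linear map $\mu:V^{\otimes m}\to A$ is called *elementary* if it is a finite sum of maps of the form
$$v_1\otimes\dots\otimes v_m\mapsto(v_1\triangleright a_1)\cdots(v_m\triangleright a_m)$$
with $a_1,\dots,a_m\in A$. We write $X(\mu)$ for the span of the images under $\mu$ of the elementary tensors with at least one factor equal to $x$.

**4.2 Lemma.** *An elementary map $\mu$ is a $B$-module map, and $X(\mu)$ is finite-dimensional. For every $b\in B$, the map $t\mapsto\mu(t)\triangleleft b$ is again elementary.*

**Proof:** It is enough to consider a single summand. It is a module map because $A$ is a left $B$-module algebra. If the $i$-th factor is equal to $x$, the image lies in
$$(B\triangleright a_1)\cdots(B\triangleright a_{i-1})\,(x\triangleright a_i)\,(B\triangleright a_{i+1})\cdots(B\triangleright a_m).$$
This space is finite-dimensional by repeated use of lemma 2.3.

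For the last statement, choose $f\in B$ with $a_i\triangleleft f=a_i$ for all $i$. Since the two actions commute,
$$\big((v_1\triangleright a_1)\cdots(v_m\triangleright a_m)\big)\triangleleft b=\sum\big(v_1\triangleright(a_1\triangleleft fb_{(1)})\big)\cdots\big(v_m\triangleright(a_m\triangleleft fb_{(m)})\big).$$
All the factors $b_{(i)}$ are covered by $f$. So this is a finite sum, whose form does not depend on the elements $v_i$. ∎

The next lemma is the general form of translating an element away from itself.

**4.3 Lemma.** *Assume that $A$ has no identity. Let $\mu$ be an elementary map on $V^{\otimes m}$ that vanishes on $Z\cap V^{\otimes m}$, and let $\mu(t)\neq0$. Then there are $c,c'\in B$ and an elementary map $\nu$ on $V^{\otimes2m}$, vanishing on $Z\cap V^{\otimes2m}$, such that $\nu(ct\otimes c't)\neq0$.*

**Proof:** Put $X=X(\mu)$. This space is finite-dimensional. By lemma 2.3, the elements $b\in B$ with $X(X\triangleleft b)=0$ form a subspace of finite codimension. By lemma 2.4, the map $b\mapsto\mu(t)\triangleleft b$ has infinite rank. So we can choose $b$ with
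$$X(X\triangleleft b)=0\qquad\text{and}\qquad\mu(t)\triangleleft b\neq0.$$

Define $\mu'(s)=\mu(s)\triangleleft b$ and $\nu(s\otimes s')=\mu(s)\mu'(s')$. Then $\nu$ is elementary by lemma 4.2. Consider an elementary tensor $s\otimes s'$ with two factors equal to $x$. If they lie in the same half, then $\mu(s)=0$ or $\mu'(s')=0$. If they lie in different halves, then $\nu(s\otimes s')\in X(X\triangleleft b)=0$. So $\nu$ vanishes on $Z\cap V^{\otimes2m}$.

Finally, choose $c,c'\in B$ with $\langle\mu(t),c\rangle\neq0$ and $\langle\mu'(t),c'\rangle\neq0$. Then
$$\epsilon\big(\nu(ct\otimes c't)\big)=\langle\mu(t),c\rangle\,\langle\mu'(t),c'\rangle\neq0 .$$
∎

We can now prove the first part of the theorem.

**4.4 Theorem.** *If the algebraic quantum group $A$ has no identity, there is an $A$-prime $A$-module algebra $R$ such that $R\#A$ is not semiprime.*

**Proof:** Start with $t_0=x$ and $\mu_0(v)=v\triangleright a$, where $\langle a,x\rangle\neq0$. Lemma 4.3 gives elements
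$$t_{k+1}=c_kt_k\otimes c_k't_k$$
and elementary maps $\mu_k$ on $V^{\otimes2^k}$ that vanish on $Z\cap V^{\otimes2^k}$ and satisfy $\mu_k(t_k)\neq0$. As $\mu_k$ is a module map, no $t_k$ lies in $BZ$.

By Zorn's lemma, there is a stable ideal $P$ that is maximal among those that contain $BZ$ and none of the $t_k$. A stable ideal that contains $t_k$ also contains $t_{k+1}$. So if $I$ and $I'$ are stable ideals that are strictly larger than $P$, they contain a common element $t_k$. Then $t_{k+1}\in II'$, so that $II'$ is not contained in $P$.

Hence $C=T/P$ is a $B$-prime algebra with identity. The image of $x$ in $C$ is non-zero and satisfies $xCx=0$. Now apply proposition 3.4. ∎

For instance, let $G$ be a totally disconnected locally compact group. The locally constant functions with compact support form an algebraic quantum group under convolution. It has an identity only if $G$ is discrete. So among these groups, Passman's theorem holds for the discrete ones and for no others.

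## 5. Compact Quantum Groups of Kac Type

In this section, $A$ is the Hopf $*$-algebra of a compact quantum group of Kac type.

Again we first look at a group. Let a compact group act on an algebra $C$, and let $x$ satisfy $xCx=0$. If the translates of $x$ span a space of dimension $d$, we can choose $d$ translates as a basis. In a product of $d+1$ basis elements, with arbitrary elements of $C$ in between, one of them occurs twice. So the product vanishes.

For a quantum group there are no such translates. We will replace the pigeonhole principle by an averaging argument. Traces were used for radicals of finite-dimensional module algebras by Linchenko [L]. Here the algebra is arbitrary, and the trace is taken on a space of words.

**5.1 Lemma.** *Let $V$ be a comodule of dimension $d$, generated by an element $x$. There is an inner product on $V$ such that the corepresentation $u\in\operatorname{End}(V)\otimes A$ is unitary and*
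$$(\iota\otimes\varphi)\big(u(p\otimes1)u^*\big)=\tfrac1d\,1,$$
*where $p$ is the orthogonal projection onto $\mathbb Cx$.*

**Proof:** Write $\delta(x)=\sum v_i\otimes a_i$, where $(v_i)$ is a basis of $V$ and the $a_i$ are linearly independent. As $\varphi$ is positive and faithful, we may assume that $\varphi(a_ia_k^*)=\delta_{ik}$. Declare $(v_i)$ to be orthonormal and write $\delta(v_j)=\sum v_i\otimes u_{ij}$.

Coassociativity gives $\Delta(a_i)=\sum_ju_{ij}\otimes a_j$. Applying $\iota\otimes\varphi$ to $\Delta(a_ia_k^*)$, we find $uu^*=1$. Since $u$ is invertible, it is unitary.

The coordinates of $x$ are $\xi_j=\epsilon(a_j)$, and $a_i=\sum_ju_{ij}\xi_j$. So $u(\xi\xi^*\otimes1)u^*$ is the matrix $(a_ia_k^*)$, and $\iota\otimes\varphi$ maps it to the identity. Applying the trace $\operatorname{Tr}\otimes\varphi$, we get $\|\xi\|^2=d$. Hence $p=\xi\xi^*/d$. ∎

The next lemma is the place where the Kac condition is essential.

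**5.2 Lemma.** *Let $U$ be a finite-dimensional unitary corepresentation and let $Y\in\operatorname{End}(V)\otimes A$. Then*
$$(\iota\otimes\iota\otimes\varphi)(U_{13}Y_{23}U_{13}^*)=1\otimes(\iota\otimes\varphi)(Y).$$

**Proof:** We have $U_{km}^*=S(U_{mk})$. Because $S^2=\iota$,
$$\sum_mU_{km}^*U_{lm}=S\Big(\sum_mS(U_{lm})U_{mk}\Big)=\delta_{kl}1 .$$
As $\varphi$ is a trace, it follows that $\sum_m\varphi(U_{lm}\,y\,U_{km}^*)=\delta_{kl}\varphi(y)$ for all $y\in A$. ∎

**5.3 Theorem.** *Let $C$ be an $A$-comodule algebra and let $x\in C$ generate an ideal $I$ with $I^{k+1}=0$. Let $V$ be the subcomodule generated by $x$ and put $d=\dim V$. Then the ideal $J$ generated by $V$ is a subcomodule, and $J^{kd+1}=0$.*

**Proof:** Adjoin an identity to $C$ and put $n=kd+1$. It is clear that $J$ is a subcomodule. We have to show that
$$VW_1VW_2\cdots W_{n-1}V=0$$
for all finite-dimensional subcomodules $W_1,\dots,W_{n-1}$. Give $V$ the inner product of lemma 5.1 and make each $W_j$ unitary. Consider
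$$E=V\otimes W_1\otimes V\otimes\dots\otimes W_{n-1}\otimes V$$
with the tensor product corepresentation $U$. Multiplication is a comodule map from $E$ to $C$. Let $\Pi$ be the orthogonal projection onto the complement of its kernel. Then $\Pi\otimes1$ commutes with $U$, and we want to prove that $\Pi=0$.

Let $p_i$ be the projection $p$, acting on the $i$-th copy of $V$. These $n$ projections commute. A product of $k+1$ distinct ones has its range in the kernel of the multiplication, because $I^{k+1}=0$. Being self-adjoint, it vanishes on the range of $\Pi$. So this range lies in the spectral subspace of $\sum p_i$ for the eigenvalues $0,\dots,k$, and
$$\sum_{i=1}^n\operatorname{Tr}(\Pi p_i)\leq k\operatorname{Tr}(\Pi).$$

We now compute the left hand side. Write $U=U'u_iU''$, where $u_i$ acts on the $i$-th copy of $V$ and where $U'$ and $U''$ act on the factors to its left and to its right. Since $U''$ is unitary and commutes with $p_i\otimes1$, we have
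$$U(p_i\otimes1)U^*=U'\,u_i(p_i\otimes1)u_i^*\,U'^*.$$
By lemmas 5.2 and 5.1, the map $\iota\otimes\varphi$ sends this element to $\frac1d1$. As $\operatorname{Tr}\otimes\varphi$ is a trace,
$$\operatorname{Tr}(\Pi p_i)=(\operatorname{Tr}\otimes\varphi)\big((\Pi\otimes1)U(p_i\otimes1)U^*\big)=\tfrac1d\operatorname{Tr}(\Pi).$$
So $\frac nd\operatorname{Tr}(\Pi)\leq k\operatorname{Tr}(\Pi)$. Because $n>kd$, we get $\Pi=0$. ∎

The bound cannot be improved. This is seen by letting a cyclic group of order $d$ permute the generators of $\mathbb C[x_1,\dots,x_d]/(x_1^{k+1},\dots,x_d^{k+1})$.

If we combine theorems 4.4 and 5.3 with proposition 3.4, we get a complete answer in the involutive case.

**5.4 Corollary.** *A multiplier Hopf $*$-algebra with positive integrals and $S^2=\iota$ has the Maschke property if and only if it has an identity.*

## 6. Special Cases arising from Dual Pairs

In this section, $A$ is the Hopf $*$-algebra of any compact quantum group. We will use functionals on $A$ that come from a second Hopf algebra, paired with $A$.

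For a comodule algebra $C$, let $N(C)$ be the sum of all nilpotent ideals. Every finite-dimensional subspace of $N(C)$ generates a nilpotent ideal. For $\omega\in A'$ put $\omega_C=(\iota\otimes\omega)\delta$. This defines a representation of the convolution algebra $A'$ on $C$.

**6.1 Definition.** Let $\mathcal U(A)$ be the set of functionals $\omega\in A'$ such that $\omega_C(N(C))\subseteq N(C)$ for every comodule algebra $C$.

This is a subalgebra of $A'$. It contains all characters $\chi$, because $\chi_C$ is an automorphism. By theorem 5.3, it is all of $A'$ in the Kac case.

**6.2 Proposition.** *If $\mathcal U(A)$ separates the points of $A$, then $\mathcal U(A)=A'$ and $A$ has the Maschke property.*

**Proof:** Take $x\in N(C)$ and write $\delta(x)=\sum x_i\otimes a_i$ with linearly independent $a_i$. There are $\omega_j\in\mathcal U(A)$ with $\omega_j(a_i)=\delta_{ij}$. So every $x_i$ lies in $N(C)$, and $\mathcal U(A)=A'$.

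The elements $x_i$ span the subcomodule generated by $x$. They generate a nilpotent stable ideal that contains $x$. So $N(C)=0$ if $C$ is $B$-semiprime, and proposition 3.4 applies. ∎

The next lemma is the well-known Leibniz argument for derivations [Di, 3.3.2], in its skew form (compare [G-L]).

**6.3 Lemma.** *Let $\chi$ be a character and let $D\in A'$ satisfy*
$$D(aa')=D(a)\epsilon(a')+\chi(a)D(a')\qquad\text{and}\qquad\chi D=tD\chi$$
*for some $t>0$. Then $D\in\mathcal U(A)$.*

**Proof:** Put $\gamma=\chi_C$ and $\partial=D_C$. Then $\partial(yz)=\partial(y)z+\gamma(y)\partial(z)$ and $\gamma\partial=t\partial\gamma$.

Take $x\in N(C)$. The elements $\gamma^j(x)$, for $j\in\mathbb Z$, span a finite-dimensional subspace of $N(C)$. So they generate an ideal $I$ with $\gamma(I)=I$ and $I^n=0$ for some $n$. By the Leibniz rule, $I+\partial(I)$ is an ideal.

Take $y_1,\dots,y_n\in I$ and expand $\partial^n(y_1\cdots y_n)=0$. Every term in which some factor is not differentiated lies in $I$. In the remaining terms, each factor is differentiated exactly once. Together they give
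$$\Big(\prod_{j=1}^n(1+t+\dots+t^{j-1})\Big)\,\partial(\gamma^{n-1}y_1)\,\partial(\gamma^{n-2}y_2)\cdots\partial(y_n).$$
The scalar is non-zero, so that $\partial(I)^n\subseteq I$. Hence $I+\partial(I)$ is nilpotent and $\partial(x)\in N(C)$. ∎

Let $G$ be a simply connected semisimple compact Lie group and let $q>0$, $q\neq1$. The Hopf $*$-algebra $A$ of the deformation $G_q$ is paired with $U_q(\mathfrak g)$, and $U_q(\mathfrak g)$ separates its points [K-S]. This algebra is generated by the characters $K_i^{\pm1}$ and the elements $E_i$ and $F_iK_i$. The latter satisfy the conditions of lemma 6.3, with $\chi=K_i$ and $t$ a power of $q$. So $\mathcal U(A)=A'$ in this case as well.

Recall that a quantum subgroup is given by a surjective Hopf $*$-algebra map $A\to A_i$. A family of quantum subgroups is said to *generate* if the convolution products of functionals that factor through the $A_i$ separate the points of $A$ (see [B-C-V]).

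**6.4 Theorem.** *If a compact quantum group is generated by quantum subgroups, each of which is of Kac type or of the form $G_q$, then its Hopf $*$-algebra has the Maschke property.*

**Proof:** An $A$-comodule algebra is an $A_i$-comodule algebra for each $i$, and $\mathcal U(A_i)=A_i'$. So $\mathcal U(A)$ contains all functionals that factor through some $A_i$. As $\mathcal U(A)$ is an algebra, it separates the points of $A$. Now apply proposition 6.2. ∎

## 7. A Compact Quantum Group without the Maschke Property

In this section, we obtain the main result. The algebra $C$ of proposition 3.4 will be found inside $A$ itself. This is convenient because of the following observation.

**7.1 Lemma.** *Let $A$ be a Hopf algebra with integrals and let $K$ be a unital subalgebra with $\Delta(K)\subseteq K\otimes A$. Then $K$ is a $B$-prime $B$-module algebra.*

**Proof:** If $a\neq0$, then $\epsilon(b\triangleright a)=\langle a,b\rangle\neq0$ for some $b\in B$. So $\epsilon$ does not vanish on any non-zero stable ideal. As $\epsilon$ is multiplicative, the product of two such ideals is non-zero. ∎

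So it is enough to find a corepresentation with a row whose entries are all triangular with respect to one idempotent, and not all diagonal.

To motivate the construction, consider the graph with vertices $0$ and $1$ and with three oriented edges
$$0\to0,\qquad0\to1,\qquad1\to0 .$$
We will let the group of order two permute the vertices, and we will let a matrix $w$ act on the edges. Such a matrix is a biunitary connection in the sense of Ocneanu [O], and it is also closely related with the face algebras of Hayashi [H]. The point is that the two vertices have different degrees. The permutation of the vertices therefore does not preserve the Perron–Frobenius weights of the graph.

Number the edges $1,2,3$ in the above order. Reversal of an edge is given by $\bar1=1$, $\bar2=3$ and $\bar3=2$. We record the sources and the targets by the signs
$$\sigma=(1,1,-1),\qquad\rho=(1,-1,1).$$
Finally, let $r=\frac12(\sqrt5-1)$, so that $r^2+r=1$, and put $\lambda=(1,r^{-1/2},r^{1/2})$.

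**7.2 Definition.** Let $A$ be the universal unital $*$-algebra generated by a self-adjoint unitary $g$ and the entries of a unitary $3\times3$ matrix $w$, subject to the relations
$$w_{ij}^*=\frac{\lambda_i}{\lambda_j}\,w_{\bar i\,\bar j},\qquad gw_{ij}=\sigma_i\sigma_j\,w_{ij},\qquad w_{ij}g=\rho_i\rho_j\,w_{ij}.$$

**7.3 Proposition.** *With $\Delta(g)=g\otimes g$ and $\Delta(w_{ij})=\sum_kw_{ik}\otimes w_{kj}$, the algebra $A$ is the Hopf $*$-algebra of a compact quantum group.*

**Proof:** The first relation says that $w=F\bar wF^{-1}$, where $Fe_j=\lambda_j^{-1}e_{\bar j}$ and $F\bar F=1$. So without the last two relations, we get the free product of $\mathbb C\mathbb Z_2$ with the Hopf $*$-algebra of a free orthogonal quantum group [VD-W]. There we have $\epsilon(g)=1$, $\epsilon(w_{ij})=\delta_{ij}$, $S(g)=g$ and $S(w_{ij})=w_{ji}^*$.

In this free product, put $z_{ij}=gw_{ij}-\sigma_i\sigma_jw_{ij}$. Then $\epsilon(z_{ij})=0$, $S(z_{ij})=z_{ji}^*$ and
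$$\Delta(z_{ij})=\sum_kz_{ik}\otimes gw_{kj}+\sum_k\sigma_i\sigma_k\,w_{ik}\otimes z_{kj}.$$
The elements $w_{ij}g-\rho_i\rho_jw_{ij}$ satisfy similar formulas. So the last two relations generate a Hopf $*$-ideal. The quotient $A$ is a Hopf $*$-algebra, generated by the entries of the unitary corepresentations $g$ and $w$. By [D-K], it has a positive integral. ∎

Put $P=\frac12(1+g)$ and $Q=\frac12(1-g)$. The last two relations in the definition say exactly that the entries of $w$ lie in the following corners:
$$\begin{pmatrix}PAP&PAQ&QAP\\ PAQ&PAP&QAQ\\ QAP&QAQ&PAP\end{pmatrix}.$$
The second row has no entry in $QAP$, so it is triangular. We still have to show that its entry in $PAQ$ is non-zero. This is where the choice of $r$ is used.

**7.4 Proposition.** *We have $w_{21}\neq0$ in $A$.*

**Proof:** We construct a representation on $\mathcal H=\ell^2(\mathbb N)$, with orthonormal basis $e_0,e_1,\dots$. Represent $Q$ by the projection onto $\mathbb Ce_0$, and let $P=1-Q$ and $g=P-Q$. Let $s$ be the unilateral shift, and put $y=sQ$ and $a=sP$. Then $y=PyQ$ and $a=PaP$. Represent $w$ by
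$$\begin{pmatrix}aa^*-r\,yy^*&\sqrt r\,y&y^*\\ y&a&Q\\ \sqrt r\,y^*&rQ&a^*\end{pmatrix}.$$

The entries lie in the required corners. The relations $w_{ij}^*=\lambda_i\lambda_j^{-1}w_{\bar i\bar j}$ amount to
$$w_{11}^*=w_{11},\quad w_{22}^*=w_{33},\quad w_{12}^*=\sqrt r\,w_{13},\quad w_{31}^*=\sqrt r\,w_{21},\quad w_{32}^*=r\,w_{23},$$
and these hold.

It remains to show that the matrix is unitary. Split each of the three copies of $\mathcal H$ as $P\mathcal H\oplus Q\mathcal H$. The matrix then becomes the direct sum of four blocks:

- the entry $w_{23}$, which is the identity on $Q\mathcal H$;
- the row $(w_{21}\ w_{22})=(y\ a):Q\mathcal H\oplus P\mathcal H\to P\mathcal H$, which is the shift and hence unitary;
- the column with entries $w_{13}=y^*$ and $w_{33}=a^*$, which is the adjoint of the previous block;
- the block $\begin{pmatrix}w_{11}&w_{12}\\ w_{31}&w_{32}\end{pmatrix}$ on $P\mathcal H\oplus Q\mathcal H$.

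The last block is the identity on the closed span of $e_2,e_3,\dots$. On $\mathbb Ce_1\oplus\mathbb Ce_0$ it is given by
$$\begin{pmatrix}-r&\sqrt r\\ \sqrt r&r\end{pmatrix},$$
and this is unitary because $r^2+r=1$. So we have a $*$-representation of $A$, and it maps $w_{21}$ to $y\neq0$. ∎

We are now ready for the main result.

**7.5 Theorem.** *Let $A$ be the Hopf $*$-algebra of definition 7.2 and let $K$ be the unital subalgebra generated by $w_{21}$, $w_{22}$ and $w_{23}$. Then $K$ is a right coideal subalgebra with a non-zero ideal of square zero. The $A$-module algebra $R=K\#\hat A$ is $A$-prime, and $R\#A$ is not semiprime.*

**Proof:** We have $\Delta(w_{2j})=\sum_kw_{2k}\otimes w_{kj}$, so that $\Delta(K)\subseteq K\otimes A$.

The elements $z\in A$ with $QzP=0$ form a unital subalgebra. It contains the three generators of $K$, and so it contains $K$. Since $w_{21}=Pw_{21}Q$, we get
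$$w_{21}\,z\,w_{21}=w_{21}\,QzP\,w_{21}=0$$
for all $z\in K$. By proposition 7.4, the ideal $Kw_{21}K$ is non-zero, and we have just seen that its square is zero.

By lemma 7.1, the algebra $K$ is $\hat A$-prime. The last statement now follows from proposition 3.4. ∎

Let us finish with a few remarks.

The failure is not confined to nilpotent ideals. The element $w_{21}$ lies in the prime radical and in the Jacobson radical of $K$. Both radicals are contained in the kernel of the character $\epsilon$, and this kernel contains no non-zero stable ideal. So neither radical is stable under the action of the dual.

It is also easy to see why the argument of section 5 breaks down. From the unitarity of $w$ and the position of its entries, we get
$$w_{21}^*w_{21}=Q,\qquad w_{22}^*w_{22}=P,\qquad w_{21}w_{21}^*+w_{22}w_{22}^*=P .$$
So every trace on $A$ vanishes on $Q$, whereas $\varphi(Q)=\frac12$. The projection $P$ absorbs $Q$, and $w_{22}$ moves the range of $w_{21}$ away from itself. This is the same mechanism as in section 4, where the room was provided by the absence of an identity.

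Finally, we have $w_{23}w_{23}^*=Q$, so that $A$ is generated by the entries of $w$ alone. The example is therefore a quantum subgroup of a free orthogonal quantum group of $3\times3$ matrices. We do not know whether the free orthogonal quantum groups themselves always have the Maschke property when they are not of Kac type.

## References

[B-C-V] M. Brannan, B. Collins and R. Vergnioux, *The Connes embedding property for quantum group von Neumann algebras*, Trans. Amer. Math. Soc. 369 (2017), 3799–3819.

[C-F] M. Cohen and D. Fischman, *Hopf algebra actions*, J. Algebra 100 (1986), 363–379.

[C-M] M. Cohen and S. Montgomery, *Group-graded rings, smash products, and group actions*, Trans. Amer. Math. Soc. 282 (1984), 237–258.

[D-K] M. S. Dijkhuizen and T. H. Koornwinder, *CQG algebras: a direct algebraic approach to compact quantum groups*, Lett. Math. Phys. 32 (1994), 315–330.

[Di] J. Dixmier, *Enveloping algebras*, North-Holland, 1977.

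[D-VD-Z] B. Drabant, A. Van Daele and Y. Zhang, *Actions of multiplier Hopf algebras*, Comm. Algebra 27 (1999), 4117–4172; arXiv:math/9803005.

[F-M] J. W. Fisher and S. Montgomery, *Semiprime skew group rings*, J. Algebra 52 (1978), 241–247.

[G-L] K. R. Goodearl and E. S. Letzter, *Prime ideals in skew and $q$-skew polynomial rings*, Mem. Amer. Math. Soc. 109 (1994), no. 521.

[H] T. Hayashi, *Quantum group symmetry of partition functions of IRF models and its application to Jones' index theory*, Comm. Math. Phys. 157 (1993), 331–345.

[K-S] A. Klimyk and K. Schmüdgen, *Quantum groups and their representations*, Springer, 1997.

[L] V. Linchenko, *Nilpotent subsets of Hopf module algebras*, in: Groups, rings, Lie and Hopf algebras, Kluwer, 2003, 121–127.

[L-M] V. Linchenko and S. Montgomery, *Semiprime smash products and $H$-stable prime radicals for PI-algebras*, Proc. Amer. Math. Soc. 135 (2007), 3091–3098.

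[O] A. Ocneanu, *Quantized groups, string algebras and Galois theory for algebras*, in: Operator algebras and applications, vol. 2, Cambridge University Press, 1988, 119–172.

[P] D. S. Passman, *Infinite crossed products and group-graded rings*, Trans. Amer. Math. Soc. 284 (1984), 707–727.

[S-VO] S. Skryabin and F. Van Oystaeyen, *The Goldie theorem for $H$-module algebras*, J. Algebra 305 (2006), 292–320.

[VD] A. Van Daele, *An algebraic framework for group duality*, Adv. Math. 140 (1998), 323–366.

[VD-W] A. Van Daele and S. Wang, *Universal quantum groups*, Internat. J. Math. 7 (1996), 255–263.

[W] S. L. Woronowicz, *Compact matrix pseudogroups*, Comm. Math. Phys. 111 (1987), 613–665.
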